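# Spin-Rotation Coupling and the Muon $g-2$ Frequency to Any Order in the Beam Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the ideal orbit of a storage ring, spin-rotation coupling leaves the muon helicity oscillating at $\omega_a=a|e|B/m$. Focusing shifts this frequency for the other muons in the beam. We prove that, for every momentum and every $N$, there is a vacuum electrostatic field that stores the beam in a uniform magnetic field and produces no shift through order $N$ in the betatron amplitudes and energy offset. Away from the magic momentum, the electric field can vanish on the design orbit. At the magic momentum, a nonresonant ring of that kind fails at second order, except possibly in a narrow interval of tunes.

---

A spin described with respect to rotating axes acquires the energy $-\boldsymbol\omega\cdot\mathbf S$ [1]. Papini and Lambiase [2] observed that this coupling removes the Dirac part of the magnetic moment from the signal of a muon storage ring. Apart from the decay factor, their helicity-flip probability is

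$$
\mathcal P(t)=\sin^2\frac{\omega_a t}{2},\qquad \omega_a=a\frac{|e|B}{m},\qquad a=\frac{g-2}{2}. \tag{1}
$$

Their derivation concerns the ideal circular orbit. The focusing fields are set aside because a suitable momentum neutralizes them.

A stored beam, however, has a spread of positions, angles and energies, of relative size $\varepsilon$. The magic momentum $mc/\sqrt a$ [3] removes the frequency shift of order $\varepsilon$. Two shifts of order $\varepsilon^2$ remain, the electric-field correction and the pitch correction [4]. In the last Fermilab data set they are 347 and 175 ppb, and each exceeds the final uncertainty of 127 ppb [5].

Other ways of removing the first-order shift use edge focusing [6], a magnetic lattice of unit momentum compaction [7], or mixed electric and magnetic gradients [8,9]. All retain a pitch correction. In work on spin coherence, Koop and Shatunov [10] showed that the second-order spread of the spin tune can be controlled through the chromaticity. Second-order compensation was developed for electric-dipole-moment rings by Orlov [11] and by Senichev *et al.* [12], and was demonstrated with sextupoles at COSY [13]. We know of no proof that compensation can be continued to arbitrary order.

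Our purpose is to show that Eq. (1) can be made to hold for a whole beam, with error $O(\varepsilon+\varepsilon^{N+1}t)$, for any $N$ and at any momentum. The magnetic field stays exactly uniform, and the electric field obeys Maxwell's equations exactly. Unit momentum compaction [7], multipole compensation [10–12] and the normalization of spin motion by orbit-dependent rotations [14] are borrowed ideas. The new steps are a formula for the response to a multipole of any order, and an explicit lattice for which that response can be inverted at every order.

As in [2], the spin is a two-level system carried along a classical orbit. We neglect radiation and Stern–Gerlach forces, and condition probabilities on the survival of the muon. We take $a>0$ and set $m=c=1$. The instantaneous momentum is $P$, and $E=(1+P^2)^{1/2}$. The electric force is $\mathbf f=-\nabla U$. The magnetic field is vertical and bends the orbit counterclockwise. We write $b=|e|B$, so that $\omega_a=ab$.

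Let $\mathbf e_1$ be the direction of the velocity, with azimuth $\chi$ and pitch angle $\psi$. Let $\mathbf e_2$ be the unit vector along $\hat{\mathbf z}\times\mathbf e_1$, and let $\mathbf e_3=\mathbf e_1\times\mathbf e_2$. The semiclassical limit of the Dirac equation with a Pauli term gives the Thomas–BMT precession vector [15]

$$
\boldsymbol\Omega_s=\Big(a+\frac1E\Big)b\,\hat{\mathbf z}-ab\,\frac{E-1}{E}\sin\psi\,\mathbf e_1+\Big(a+\frac1{E+1}\Big)\frac PE\,\mathbf e_1\times\mathbf f . \tag{2}
$$

By the Lorentz equation, the axes rotate with

$$
\boldsymbol\omega=\dot\chi\,\hat{\mathbf z}-\dot\psi\,\mathbf e_2,\qquad
\dot\chi=\frac bE+\frac{f_2}{P\cos\psi},\qquad \dot\psi=\frac{f_3}{P}. \tag{3}
$$

In these axes the spin Hamiltonian is $(\boldsymbol\Omega_s-\boldsymbol\omega)\cdot\mathbf S$, and the spin-rotation term cancels $b/E$. The polarization obeys $\dot{\mathbf s}=\boldsymbol\Omega\times\mathbf s$, where

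$$
\boldsymbol\Omega=\Big(\frac{\omega_a\sin\psi}{E}-\frac{f_2\tan\psi}{P},\ \ -\kappa f_3,\ \ \omega_a\cos\psi+\kappa f_2\Big),\qquad \kappa=\frac{aP^2-1}{PE}. \tag{4}
$$

No expansion has been made, and $s_1$ is the mean helicity.

The design orbit is the circle $r=1$, $z=0$, with momentum $p$, speed $v$ and Lorentz factor $\gamma$. A radial electric field supplies a fraction $\eta$ of the bending, so $b=(1-\eta)p$. Put

$$
\sigma=\frac{ap^2-1}{\gamma},\qquad \nu=\frac{\omega_a}{v}=a\gamma(1-\eta).
$$

We treat two cases, which together cover all momenta:

(i) $\sigma\neq0$ and $\eta=0$;

(ii) $\sigma=0$ (the magic momentum) and $0<\eta\le1$.

In both, $\boldsymbol\Omega=\omega_a\mathbf e_3$ on the design orbit.

Write $x=r-1$ and $U=pv\,u$. Define the conserved energy offset $\delta$ by $E+U=\gamma+pv\delta$, and measure the radial and vertical momenta $p_x,p_z$ in units of $p$. We use the azimuth $\theta$ as independent variable and denote $d/d\theta$ by a prime. With $y=\delta-u$, the exact orbital Hamiltonian and time of flight are

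$$
K=\tfrac12(1-\eta)r^2-rp_s,\qquad t'=\frac{rE}{p\,p_s},\qquad
p_s=\big(1+2y+v^2y^2-p_x^2-p_z^2\big)^{1/2}. \tag{5}
$$

The symbol $O_k$ denotes terms of degree at least $k$ in $X=(x,p_x,z,p_z,\delta)$, with coefficients periodic in $\theta$.

We prescribe the potential in the median plane and continue it harmonically:

$$
u_0=\eta x-\tfrac12\big[n(\theta)+\eta\big]x^2+\sum_{k=2}^{N}w_k(\theta)\frac{x^{k+1}}{k+1},\qquad
u=\sum_{j\ge0}\frac{(-1)^jz^{2j}}{(2j)!}\,(\nabla_\perp^2)^j u_0 . \tag{6}
$$

Here $\nabla_\perp^2$ is the Laplacian of the plane. For real analytic periodic $n$ and $w_k$, the Cauchy–Kovalevskaya theorem gives convergence in a tube around the design orbit. Thus $u$ is a vacuum potential, which can be produced by voltages on the wall of a toroidal pipe. The multipole $w_k$ adds

$$
u_{k+1}=\frac{w_k\,\mathrm{Re}(x+iz)^{k+1}}{k+1}
$$

to both $u$ and $K$, up to $O_{k+2}$.

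The linearized equations are $x'=p_x$, $z'=p_z$ and

$$
x''+(k_0-n)x=h\delta,\qquad z''+nz=0,\qquad k_0=1+\frac{\eta^2}{\gamma^2},\quad h=1+\frac{\eta}{\gamma^2}. \tag{7}
$$

We call a ring nonresonant if both oscillations are stable and their tunes satisfy, for integers $j,l$,

$$
j\nu_x+l\nu_z\notin\mathbb Z\quad\big((j,l)\ne(0,0)\big),\qquad
\nu+j\nu_x+l\nu_z\notin\mathbb Z\quad(l\ \text{odd}). \tag{8}
$$

We now choose the gradient. Set $\lambda=1$ in case (i) and $\lambda=h\eta$ in case (ii), so that $0<\lambda<2$. With $A=16-\lambda$, $n_0=k_0-\lambda$ and a small $d>0$, take

$$
n=n_0-\frac{A\,d\cos4\theta}{\varphi},\qquad \varphi=1+d\cos4\theta . \tag{9}
$$

Then $\varphi''+(k_0-n)\varphi=\lambda$. The periodic solution of Eq. (7) is therefore $x=D\delta$, with dispersion $D=h\varphi/\lambda$. Note that $n_0=0$ in case (i) and $n_0=1-\eta$ in case (ii).

To find the tunes, consider a Hill equation with coefficient $g_0+g_1d\cos4\theta+g_2d^2\cos^24\theta+\cdots$, where $0\le g_0<4$. Its squared tune is analytic in $d$, and substitution of a Floquet series gives $g_0+d^2[g_2/2+g_1^2/(32-8g_0)]+O(d^3)$. Hence

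$$
\nu_x^2=\lambda+\frac{3\lambda A}{8(4-\lambda)}d^2+O(d^3),\qquad
\nu_z^2=n_0+\Big[\frac A2+\frac{A^2}{8(4-n_0)}\Big]d^2+O(d^3). \tag{10}
$$

Both oscillations are stable for small $d>0$.

If $\eta=0$ or $1$, then $\nu_z$ starts at order $d$ and $\nu_x-\sqrt\lambda$ at order $d^2$, with nonzero coefficients. Each combination in (8) is then a nonconstant analytic function of $d$.

If $0<\eta<1$, the tunes at $d=0$ are $[\eta(1+\eta/\gamma^2)]^{1/2}$ and $(1-\eta)^{1/2}$. Their slopes diverge at opposite ends of the interval, while $\nu$ is linear in $\eta$, so no combination in (8) is constant. For $\eta$ outside a countable set, (8) thus holds at $d=0$, and we take such an $\eta$.

In every case, analyticity shows that the ring is nonresonant for all but countably many small $d>0$. We fix one such $d$, independently of $N$.

Introduce Floquet coordinates by

$$
x=D\delta+\xi Y_x+\bar\xi\,\bar Y_x,\qquad z=\zeta Y_z+\bar\zeta\,\bar Y_z, \tag{11}
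$$

where $Y_x,Y_z$ are periodic. The linear motion is $\xi'=i\nu_x\xi$, $\zeta'=i\nu_z\zeta$, and the momenta are given by differentiating (11) along it. Put $\beta_x=|Y_x|^2$ and $\beta_z=|Y_z|^2$. Brackets $\langle\cdot\rangle$ denote the average over $\theta$ and over the phases of $\xi$ and $\zeta$.

The essential property of the lattice (9) is that *the functions $\beta_x/\varphi^2$ and $\beta_z/\varphi^2$ satisfy no nonzero polynomial relation with constant coefficients.*

To prove this, continue in $\theta$ toward $\theta_0=[\pi+i\,\mathrm{arccosh}(1/d)]/4$, a simple zero of $\varphi$. With $\tau=\theta-\theta_0$, the homogeneous equations (7) become

$$
\Psi''=\Big(\pm\frac{c_0}{\tau}+\text{holomorphic}\Big)\Psi,\qquad c_0=\frac{A}{\varphi'(\theta_0)}\neq0 .
$$

The upper sign is radial and the lower sign is vertical. The Frobenius exponents are 0 and 1. Each equation has a holomorphic solution $\Psi_1=\tau+O(\tau^2)$, and every solution has the form

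$$
\Psi=H(\tau)\pm c_0H(0)\,\Psi_1(\tau)\,\ell,\qquad \ell=\log\tau,
$$

with $H$ holomorphic. Each $\beta$ is the product of two independent Floquet solutions, and so is a polynomial in $\ell$ with holomorphic coefficients.

A polynomial relation on the real axis survives continuation around $\theta_0$, which sends $\ell$ to $\ell+2\pi i$. For fixed $\tau$ it therefore holds for infinitely many $\ell$, and hence for all $\ell$. We may thus treat $\tau$ and $\ell$ as independent variables.

At fixed $\ell$, a solution with $H(0)\ne0$ satisfies

$$
\partial_\tau\log(\Psi/\varphi)=-\tau^{-1}+O(1),\qquad
\partial_\ell\log(\Psi/\varphi)=\pm c_0\tau+O(\tau^2).
$$

A nonzero solution with $H(0)=0$ is a multiple of $\Psi_1$, and for it these derivatives are $O(1)$ and $0$. Two independent solutions cannot both be of this second kind. Let $m_x,m_z\in\{1,2\}$ count the factors of the first kind in $\beta_x,\beta_z$. Then

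$$
\frac{\partial\big(\log(\beta_x/\varphi^2),\ \log(\beta_z/\varphi^2)\big)}{\partial(\tau,\ell)}=2m_xm_zc_0+O(\tau)\neq0 .
$$

The values of $(\beta_x/\varphi^2,\beta_z/\varphi^2)$ therefore cover an open subset of $\mathbb C^2$, on which only the zero polynomial can vanish. This proves the assertion. In particular, for each $k$ the functions

$$
\varphi\,D^{\,k-2j-2l}\beta_x^{\,j}\beta_z^{\,l},\qquad j,l\ge0,\quad 2j+2l\le k, \tag{12}
$$

are linearly independent.

We turn to the spin, which obeys $\mathbf s'=\mathbf W\times\mathbf s$ with $\mathbf W=t'\boldsymbol\Omega$. Let $Q(X,\theta)=1+O_1$ be a rotation, periodic in $\theta$, and write $\mathbf s=Q\tilde{\mathbf s}$. Identifying vectors with generators of rotations, we have

$$
\tilde{\mathbf s}'=(\omega_at'\mathbf e_3+\mathbf R)\times\tilde{\mathbf s},\qquad
\mathbf R=Q^{-1}\mathbf W-Q^{-1}Q'-\omega_at'\mathbf e_3 . \tag{13}
$$

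The derivative $Q'$ is taken along the exact orbit. Keeping $t'$ unexpanded ensures that the frequency refers to laboratory time. We shall choose $Q$ and the $w_k$ so that $\mathbf R=O_{N+1}$.

Under $(z,p_z)\to(-z,-p_z)$, the components $W_1,W_2$ are odd and $W_3$ is even. All generators below have the same parities, and so does $\mathbf R$.

Suppose that $\mathbf R=O_k$, with part $\mathbf R^{(k)}$ of degree $k$. Replace $Q$ by $Q\exp\mathbf q$, where $\mathbf q$ is homogeneous of degree $k$. The new residual is $O_{k+1}$ if

$$
L\mathbf q-\nu\,\mathbf e_3\times\mathbf q=\mathbf R^{(k)}, \tag{14}
$$

where $L$ is the derivative along the linear motion.

On the periodic coefficient of a monomial in $\delta,\xi,\bar\xi,\zeta,\bar\zeta$, the operator $L$ acts as $\partial_\theta+i(j\nu_x+l\nu_z)$. Here $j$ is the power of $\xi$ minus that of $\bar\xi$, and likewise $l$ for $\zeta$. The equation for $q_1+iq_2$ contains $L-i\nu$ and only odd $l$, so by (8) it has a periodic analytic solution. In the equation for $q_3$, the only obstruction is the mean of the terms with $j=l=0$. Thus Eq. (14) is solvable exactly when $\langle R_3^{(k)}\rangle=0$.

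At first order, with $Q=1$, Eq. (4) gives $R_3^{(1)}=-\sigma nx$ in case (i). In case (ii), $\kappa=2vy/p^2+O_2$, and $R_3^{(1)}=(2\eta/\gamma)(\delta-\eta x)$. Define

$$
\Lambda=\varphi p_x-\varphi'x-\tfrac14hd\,\delta\sin4\theta .
$$

Equations (7) and (9) give $L\Lambda=h\delta-\lambda x$. In both cases, therefore, the third component of Eq. (14) is solved by

$$
G=\rho\Lambda-\sigma p_x,\qquad \rho=\sigma+\frac{2\eta}{\gamma h}\neq0 . \tag{15}
$$

We use $G$ as the third component of the first generator, and obtain $\mathbf R=O_2$.

Now let $k\ge2$, and suppose that $w_2,\dots,w_{k-1}$ and $Q$ give $\mathbf R=O_k$. Switch on $w_k$, keeping the function $Q(X,\theta)$ fixed. Up to $O_{k+1}$, the quantities $x'$, $z'$ and $t'$ are unchanged. The derivatives $p_x'$ and $p_z'$ change by $-\partial_xu_{k+1}$ and $-\partial_zu_{k+1}$. The vector $\mathbf W$ changes by $\sigma(0,\partial_zu_{k+1},\partial_xu_{k+1})$.

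All these changes have degree $k$, so the lower orders are undisturbed. In $Q^{-1}Q'$, only the linear generator contributes to the change at degree $k$. Its third component $G$ does not contain $p_z$. Hence $R_3^{(k)}$ changes by

$$
\Big(\sigma+\frac{\partial G}{\partial p_x}\Big)\partial_xu_{k+1}=\rho\,\varphi\,w_k\,\mathrm{Re}(x+iz)^k . \tag{16}
$$

By Eq. (11), the average of this expression is

$$
\rho\sum_{2j+2l\le k}\frac{(-1)^l\,k!}{(k-2j-2l)!\,(j!)^2(l!)^2}\,
\big\langle w_k\,\varphi D^{k-2j-2l}\beta_x^j\beta_z^l\big\rangle\,
\delta^{k-2j-2l}|\xi|^{2j}|\zeta|^{2l}. \tag{17}
$$

These are all the monomials that can occur in $\langle R_3^{(k)}\rangle$. Cancelling that average amounts to prescribing the scalar products of $w_k$ with the functions (12). Their Gram matrix is invertible, so there is a unique solution in their real span, and it is analytic and periodic. Equation (14) can then be solved, and $\mathbf R=O_{k+1}$. Induction gives $\mathbf R=O_{N+1}$.

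It remains to show that the particles stay in the beam. We use Birkhoff's theorem [16]: near an elliptic periodic orbit with no resonance of order below $M$, a periodic canonical transformation reduces an analytic Hamiltonian to a function of the actions, plus a remainder of degree $M$. By (8), this applies to the closed orbit of each small $\delta$, with uniform constants.

Taking $M=N+4$ and normalizing the actions, we obtain $I_x=|\xi|^2+O_3$ and $I_z=|\zeta|^2+O_3$, with derivatives $O_{N+4}$. The sum $I_x+I_z+\delta^2$ is comparable to $|X|^2$. While $|X|=O(\varepsilon)$, it changes by only $O(\varepsilon^3)$ over an interval of length $O(\varepsilon^{-N-1})$. By continuity, $|X|$ remains $O(\varepsilon)$ throughout that interval.

Finally, undo the rotation by $\omega_at$ in Eq. (13). The derivative of the resulting vector is bounded by $|\mathbf R|=O(\varepsilon^{N+1})$. Since $Q=1+O(\varepsilon)$ at both ends and $t'=1/v+O(\varepsilon)$, we have proved the following result.

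*Let $N\ge1$. Take any nonmagic momentum with $\eta=0$, or the magic momentum with $\eta=1$ or with any $\eta\in(0,1)$ outside a countable set. There are a vacuum potential (6) and constants $C,\varepsilon_0>0$ such that every particle with $|X(0)|\le\varepsilon\le\varepsilon_0$ satisfies, for $0\le t\le\varepsilon^{-N-1}$,*

$$
|X(t)|\le C\varepsilon,\qquad
\big|\mathbf s(t)-\exp(\omega_at\,\mathbf e_3)\,\mathbf s(0)\big|\le C(\varepsilon+\varepsilon^{N+1}t).
$$

*In particular, for an initial helicity eigenstate,*

$$
\Big|\mathcal P(t)-\sin^2\frac{\omega_at}{2}\Big|\le C(\varepsilon+\varepsilon^{N+1}t). \tag{18}
$$

The first term is a bounded wobble and does not accumulate. Equation (1) thus holds to $O(\varepsilon)$ for a number of turns of order $\varepsilon^{-N}$. For $\eta=1$ the magnetic field vanishes. The result is then an all-electric ring, without radio-frequency bunching, whose spins are frozen to any prescribed order.

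It is useful to work out the second order for $\eta=0$. This yields the sextupole explicitly and shows why the magic momentum needs separate treatment. Let $n(\theta)$ be any nonresonant gradient, with dispersion $D$, and assume that $\delta=0$ or $\langle D\rangle=1$.

In the linear motion, write $p_z=\sum_\mu c_\mu e^{i\mu\theta}$ with $\mu\in\pm\nu_z+\mathbb Z$. To first order,

$$
W_1+iW_2=ap_z+i\sigma nz=\sum_\mu(a+\sigma\mu)c_\mu e^{i\mu\theta}.
$$

A rotation with linear generator $\mathbf q$ turns $\mathbf W$ into

$$
\mathbf W-\mathbf q\times\mathbf W-\mathbf q'+\tfrac12\mathbf q\times(\mathbf q\times\mathbf W+\mathbf q')+O_3 .
$$

Removing $W_1,W_2$ by Eq. (14) therefore adds $-\frac12(\mathbf q\times\mathbf W)_3$ to the third component. The average of this term is $\frac12\sum_\mu(a+\sigma\mu)^2|c_\mu|^2/(\nu-\mu)$. The factor $\cos\psi$ in Eq. (4) contributes a further $-\frac12\nu\sum_\mu|c_\mu|^2$.

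By Eqs. (3) and (5), the remaining term is

$$
\kappa f_2t'=\kappa P\cos\psi\,(\chi'-r/p_s).
$$

The last factor has linear part $-nx$, of mean $(1-\langle D\rangle)\delta=0$. The prefactor is $\sigma$ plus a multiple of $\delta$ plus $O_2$, so it may be replaced by $\sigma$ in the average.

Total derivatives are removed by rotations about $\mathbf e_3$. We may therefore drop $\chi'-1$, and subtract the derivative of $Dp_x-D'x-\delta\int(D-1)\,d\theta$ from $1-r/p_s$. Put $J=\frac12[p_x^2+p_z^2-n(x^2-z^2)]$. Equations (5) and (6) give, up to $O_3$,

$$
\begin{aligned}
1-r/p_s&=\delta-x+x\delta-\delta^2-J-\delta^2/(2\gamma^2),\\
x'&=p_x+(x-\delta)p_x,\\
p_x'&=\delta-(1-n)x-J-\delta^2/(2\gamma^2)-w_2(x^2-z^2)-\tfrac12nz^2+nx(x-\delta/\gamma^2).
\end{aligned}
$$

Collecting terms and pairing $\mu$ with $-\mu$, we find the shift per radian of orbit:

$$
\begin{aligned}
\langle R_3^{(2)}\rangle={}&\sigma\Big\langle Dw_2(x^2-z^2)+(D-1)J+D'(x-\delta)p_x+Dn\big[\tfrac12z^2-x(x-\delta/\gamma^2)\big]\Big\rangle\\
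&-\frac\nu2\sum_\mu F(\mu)|c_\mu|^2,\qquad\qquad
F(\mu)=v^2\Big(1+\frac{a^2p^2\mu^2}{\mu^2-\nu^2}\Big).
\end{aligned} \tag{19}
$$

As a check, take constant $n$ and $w_2=0$, and omit $Dnz^2/2$, which comes from the curvature correction to the quadrupole. The vertical part of Eq. (19) then reproduces the pitch correction of Ref. [8] for electric focusing at arbitrary momentum.

At the magic momentum $\sigma=0$, so the sextupole drops out of Eq. (19), and

$$
F(\mu)=\frac{\mu^2-a}{\mu^2-a-a^2}. \tag{20}
$$

Suppose that the distance from $\nu_z$ to the nearest integer lies outside $[\sqrt a,\sqrt{a+a^2}\,]$. For the muon this interval has width $2\times10^{-5}$, and it ends on the first-order spin resonance. Every $F(\mu)$ is then positive, and for $\delta=0$ the shift is a strictly negative multiple of $|\zeta|^2$.

Since $I_z$ is conserved to the required accuracy, a muon with $|\zeta|\sim\varepsilon$ accumulates a phase lag of order one at $t\sim\varepsilon^{-2}$. This contradicts Eq. (18) with $N=2$. *Outside that interval of tunes, no nonresonant, median-plane-symmetric electrostatic field that vanishes on the design orbit can remove the pitch correction at the magic momentum.* At every other momentum such a field can remove the shifts to any order.

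For the lattice (9) in case (i), $D=\varphi$ and $Dn=-15d\cos4\theta$. A Hill equation with coefficient $g(\theta)$ implies $\beta'''+4g\beta'+2g'\beta=0$. Normalizing to unit mean, we find, up to $O(d^3)$,

$$
\beta_x=1+\tfrac52d\cos4\theta+\tfrac{11}{16}d^2\cos8\theta,\qquad
\beta_z=1-\tfrac{15}8d\cos4\theta+\tfrac{915}{1024}d^2\cos8\theta .
$$

In each plane the phase averages of $\Psi^2$, $\Psi\Psi'$ and $\Psi'^2$ for a free oscillation are proportional to $\beta$, $\beta'/2$ and $\beta''/2+g\beta$. For $\langle z^2\rangle=1$, the leading total weights $\sum|c_\mu|^2$ are $465d^2/32$ at $\mu=\pm\nu_z$ and $225d^2/32$ near $\mu=\pm4$.

Put $Dw_2=\alpha_0d^2+\alpha_1d\cos4\theta+\alpha_2\cos8\theta$. For $\nu\notin4\mathbb Z$ and $d\to0$, the energy, radial and vertical parts of Eq. (19) vanish when

$$
\begin{aligned}
\alpha_0+\alpha_1+\tfrac14\alpha_2&=-\tfrac{75}4+\tfrac{15}{2\gamma^2},\\
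\alpha_0+\tfrac54\alpha_1+\tfrac{11}{32}\alpha_2&=-\tfrac{255}8,\\
\alpha_0-\tfrac{15}{16}\alpha_1+\tfrac{915}{2048}\alpha_2&=\tfrac{105}{32}-\frac{\nu}{64\sigma}\big[465v^2+225F(4)\big].
\end{aligned} \tag{21}
$$

The determinant is $1891/8192$, so three azimuthal harmonics suffice for small $d$.

For muons of 15 GeV/$c$, Eq. (21) gives $(\alpha_0,\alpha_1,\alpha_2)\simeq(21,-16,-99)$. In a field of 1.45 T the orbit radius is 34.5 m. At 4.5 cm from the orbit, the quadrupole and sextupole fields then have amplitudes of about $8.5\,d$ MV/m and $0.07$ MV/m, to leading order in $d$.

In case (i) the anomaly need not be known exactly in advance. Neither the lattice (9) nor the first-order cancellation depends on its value. If the multipoles are designed for a nearby value $a_0$, the residual is still $O_2$ after the linear generator is adjusted, and it is smooth in $a$. The additional error in Eq. (18) is therefore $O(|a-a_0|\,\varepsilon^2t)$.

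These results concern ideal fields. The constants $C$ and $\varepsilon_0$ depend on $N$, and we do not claim convergence as $N\to\infty$. Injection, detector acceptance and field errors need separate study. In case (i) the radial tune is close to unity for small $d$, which increases the sensitivity to errors, as in the magnetic ring of Ref. [7]. Within these limits, the pitch and electric-field corrections depend on the choice of focusing field, and a suitable choice preserves the frequency $a|e|B/m$ across the beam to any finite order.

---

[1] B. Mashhoon, Phys. Rev. Lett. **61**, 2639 (1988); F. W. Hehl and W.-T. Ni, Phys. Rev. D **42**, 2045 (1990).

[2] G. Papini and G. Lambiase, Phys. Lett. A **294**, 175 (2002).

[3] J. Bailey *et al.*, Nucl. Phys. B **150**, 1 (1979).

[4] S. Granger and G. W. Ford, Phys. Rev. Lett. **28**, 1479 (1972); F. J. M. Farley, Phys. Lett. B **42**, 66 (1972); J. H. Field and G. Fiorentini, Nuovo Cimento A **21**, 297 (1974). For a review see J. P. Miller and B. L. Roberts, arXiv:1805.01944.

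[5] D. P. Aguillard *et al.* (Muon $g-2$ Collaboration), arXiv:2506.03069, Table I.

[6] F. J. M. Farley, Nucl. Instrum. Methods A **523**, 251 (2004).

[7] A. J. Silenko, arXiv:1001.1628.

[8] O. Kim and Y. K. Semertzidis, arXiv:2110.10003.

[9] C. Zhang *et al.*, arXiv:2512.11486.

[10] I. A. Koop and Yu. M. Shatunov, Proc. EPAC 1988, p. 738.

[11] Y. F. Orlov, Muon EDM Note No. 61, Brookhaven National Laboratory (2004).

[12] Yu. Senichev, R. Maier, D. Zyuzin and N. Kulabukhova, Proc. IPAC 2013, WEPEA036.

[13] G. Guidoboni *et al.*, Phys. Rev. Lett. **117**, 054801 (2016); arXiv:1710.09068.

[14] K. Yokoya, DESY Report 86-057 (1986); D. P. Barber, J. A. Ellison and K. Heinemann, Phys. Rev. ST Accel. Beams **7**, 124002 (2004).

[15] L. H. Thomas, Philos. Mag. **3**, 1 (1927); V. Bargmann, L. Michel and V. L. Telegdi, Phys. Rev. Lett. **2**, 435 (1959); S. I. Rubinow and J. B. Keller, Phys. Rev. **131**, 2789 (1963).

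[16] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed. (Springer, New York, 1989), Appendix 7.
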